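\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\title{Rational torsion of $J_0(\mathfrak{p}^r)$ and roots of modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Divc}{\operatorname{Div}^0_{\mathrm{cusp}}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tree}{\mathscr{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
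\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $\p$ be a prime of $\F_q[T]$. Ho proved that, away from $q(q-1)$, the rational torsion subgroup of the Drinfeld modular Jacobian $J_0(\p^r)$ is the rational cuspidal divisor class group, and he determined its structure. We give a short direct proof of both statements. It needs no induction on $r$, no degeneracy maps, no component groups, and no earlier result on either of the two groups. With one more lemma, the same argument gives the equality at every level.
\end{abstract}

\section{Introduction}
Ogg \cite{Ogg} conjectured, and Mazur \cite{Mazur} proved, that for a prime $N$ the rational torsion of the classical Jacobian $J_0(N)$ is generated by the difference of the two cusps. The generalized Ogg conjecture says that, for every $N$, each rational torsion point is the class of a rational cuspidal divisor. Many of its primary parts were established using Eisenstein ideals; see Yoo \cite{Yoo}. A proof of the whole conjecture is given in a recent preprint of Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ}.

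We turn to function fields. Let $q$ be a power of a prime $p$, and put $A=\F_q[T]$, $K=\F_q(T)$, $\pi=T^{-1}$, $K_\infty=\F_q((\pi))$ and $\OO_\infty=\F_q[[\pi]]$. We identify a non-zero ideal $\n\lhd A$ with its monic generator and write $|\n|=q^{\deg\n}$. Let $\Ci$ be the completed algebraic closure of $K_\infty$, and let $\Omega=\Ci-K_\infty$. The group $\Gamma_0(\n)$ consists of the matrices in $\GL_2(A)$ that are upper triangular modulo $\n$. By Drinfeld \cite{Drinfeld}, the rigid space $\Gamma_0(\n)\backslash\Omega$ over $K_\infty$ comes from an affine curve $Y_0(\n)$ over $K$. Adding the cusps gives a smooth projective curve $X_0(\n)$, with Jacobian $J_0(\n)$.

Put $\TT(\n)=J_0(\n)(K)_{\mathrm{tors}}$, and let $\CC(\n)$ be the group of classes of $K$-rational cuspidal divisors of degree $0$. Gekeler \cite{Gek00} showed that $\CC(\n)\subseteq\TT(\n)$.

\begin{conj}[{\cite[Conjecture 1.2]{HoC}}]
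$\CC(\n)=\TT(\n)$ for all $\n$.
\end{conj}

A subscript $\ell$ denotes the $\ell$-primary part. The main known cases are surveyed in \cite{AHP}:
\begin{enumerate}
\item P\'al \cite{Pal} proved the conjecture for prime $\n$.
\item Papikian and Wei \cite{PW17} proved its $\ell$-primary part for square-free $\n$ and $\ell\nmid q(q-1)$.
\item Ho \cite{HoT} did the same for prime powers, having computed $\CC(\p^r)$ in \cite{HoC}.
\end{enumerate}

This paper gives a simpler proof of the last result. For a prime $\p\lhd A$, put
$$M(\p)=\frac{|\p|^2-1}{q^2-1},\qquad
N(\p)=\begin{cases}\frac{|\p|-1}{q^2-1}&\text{if $\deg\p$ is even},\\[2pt]
\frac{|\p|-1}{q-1}&\text{if $\deg\p$ is odd}.\end{cases}$$

\begin{thm}[Main Theorem; Ho \cite{HoT} for $r\geq2$, P\'al \cite{Pal} for $r=1$]\label{main}
Let $\p\lhd A$ be a prime, $r\geq 1$, and $\ell$ a prime not dividing $q(q-1)$. Then
$$\CC(\p^r)_\ell=\TT(\p^r)_\ell\cong\left(\frac{\Z_\ell}{M(\p)\Z_\ell}\right)^{r-1}\times\frac{\Z_\ell}{N(\p)\Z_\ell}.$$
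\end{thm}

The proof in \cite{HoT} is an induction on $r$ that starts from P\'al's theorem. The image of the Hecke operator $U_\p$ is controlled by computing the degeneracy maps on the cusps. Its kernel is bounded above through the component group of the N\'eron model at $\infty$, and below by an explicit cuspidal class. The group structure is taken from \cite{HoC}.

We instead construct a cuspidal divisor in a given torsion class. If $nD=\divisor(F)$, then on $\Omega$ the function $F$ is a unit times an $n$-th power. The unit defines a harmonic cochain $\rho(D)$ with values in $\Q_\ell/\Z_\ell$, which vanishes only if a prime-to-$\ell$ multiple of $D$ is principal. We subtract from $D$ a rational combination of divisors of discriminant quotients, chosen to kill the Fourier coefficients of $\rho(D)$ at $1,\p,\dots,\p^{r-1}$. By the Eichler--Shimura relation, the remaining cochain comes from level one, so it is killed by $q+1$. This proves the equality when $\ell\nmid q+1$, and a few more lines treat $\ell\mid q+1$. The same map $\rho$ reduces the group structure to a triangular change of variables.

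The results we quote are standard: the divisor and the Fourier coefficients of the discriminant function, the description of units and divisors on $\Omega$, the quotient of the Bruhat--Tits tree by $\GL_2(A)$, and the Eichler--Shimura relation. Each is stated where it is used. The method also gives the following, which we have not found in the literature.

\begin{thm}\label{all levels}
For every non-zero $\n\lhd A$ and every prime $\ell\nmid q(q-1)$, we have $\CC(\n)_\ell=\TT(\n)_\ell$.
\end{thm}

\begin{rem}
Embedding the rational torsion into Eisenstein harmonic cochains with torsion coefficients is P\'al's idea \cite{Pal}; see also \cite[Lemma 7.2]{PW15}. Our $\rho$ is an elementary substitute for that embedding, given by Kummer theory on $\Omega$. It allows fractional coefficients at the cusps, and this removes the need to compare orders of groups. Detecting roots of discriminant quotients by their cochains is Gekeler's method \cite{Gek97}, also used in \cite{HoC}. Lemmas \ref{level one} and \ref{general lemma} are level-lowering arguments in the style of Atkin--Lehner \cite{AL} and Mazur \cite{Mazur}; related lemmas for cochains appear in \cite{PW15,PW17,HoT}.
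\end{rem}

\begin{rem}
The argument closest to ours in outline is the one over $\Q$ in \cite{NNWZZ}. There too, a function is compared with a modular unit by means of the Eichler--Shimura relation, and a root of the quotient is extracted. That last step rests on the unbounded denominators theorem, whereas here van der Put's exact sequence suffices. For square-free $N$, Ribet and Wake \cite{RW} had earlier compared the two groups without computing their orders, by a different method.
\end{rem}

Section \ref{sec cusps} contains the linear algebra of cuspidal divisors. Section \ref{sec cochains} treats Fourier coefficients of harmonic cochains, and Section \ref{sec rho} constructs $\rho$. The Main Theorem is proved in Section \ref{sec proof}. Section \ref{sec general}, which is not needed for it, proves Theorem \ref{all levels}.

Throughout, $\ell\nmid q(q-1)$ is a fixed prime; in particular, $\ell$ is odd. We write $\Lambda=\Z_{(\ell)}$ for the localization of $\Z$ at $\ell$, and $W=\Q/\Lambda\cong\Q_\ell/\Z_\ell$.

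\section{Rational cuspidal divisors on $X_0(\p^r)$}\label{sec cusps}
The cusps of $X_0(\n)$ are the elements of $\Gamma_0(\n)\backslash\mathbb{P}^1(K)$. The \emph{height} of the cusp of a reduced fraction $b/c$ is $\gcd(c,\n)$. The cusp $[\infty]$ is the only one of height $\n$, and it is $K$-rational. Let $\Delta$ be the Drinfeld discriminant function, and put $\Delta_d(z)=\Delta(dz)$. For $d\mid\n$, the quotient $\Delta_d/\Delta$ is a rational function on $X_0(\n)$ with no zero or pole on $Y_0(\n)$.

\begin{thm}[Gekeler {\cite[(3.10), (3.11)]{Gek97}, \cite[Section 6]{Gek01}}]\label{orders}
The cusps of $X_0(\n)$ of a given height form one Galois orbit over $K$, and for $d\mid\n$ the order of $\Delta_d$ at a cusp depends only on its height. If $\n=\p^r$ and $0\leq i,j\leq r$, the order of $\Delta_{\p^i}$ at a cusp of height $\p^j$ is $\kappa_j|\p|^{-|i-j|}$, where
$$\kappa_0=\kappa_r=|\p|^r,\qquad \kappa_j=(q-1)|\p|^{\max\{j,r-j\}}\quad(0<j<r).$$
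\end{thm}

For the rest of this section let $\n=\p^r$. The group $\Divc$ of $K$-rational cuspidal divisors of degree $0$ is free of rank $r$. Let
$$V=\Bigl\{a=(a_0,\dots,a_r)\in\Q^{r+1}\Bigm|\sum a_i=0\Bigr\},$$
and for $a\in V$ put
$$D(a)=\frac{1}{(q-1)(q^2-1)}\sum_{i=0}^r a_i\divisor(\Delta_{\p^i}/\Delta).$$
Let $L$ be the set of $a\in V$ for which $D(a)$ has coefficients in $\Lambda$.

\begin{lem}\label{lattice}
The map $a\mapsto D(a)$ identifies $L$ with $\Divc\otimes\Lambda$, and
$$L/(L\cap\Lambda^{r+1})\cong(\Lambda/M(\p)\Lambda)^{r-1}\times\Lambda/N(\p)\Lambda.$$
\end{lem}

\begin{proof}
Put $\lambda=|\p|^{-1}\in\Lambda^\times$ and
$$y_j=\sum_{i}\lambda^{|i-j|}a_i,\qquad b_j=\sum_{i\geq j}\lambda^{i-j}a_i,\qquad s=b_1+\dots+b_r.$$
We have $a_j=b_j-\lambda b_{j+1}$, with $b_{r+1}=0$. So the relation $\sum a_i=0$ reads $b_0=(\lambda-1)s$. Hence $(b_1,\dots,b_{r-1},s)$ are coordinates on $V$, and they identify $V\cap\Lambda^{r+1}$ with $\Lambda^r$.

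By Theorem \ref{orders}, the coefficient of $D(a)$ at a cusp of height $\p^j$ is $y_j/(q^2-1)$ times a unit of $\Lambda$. Moreover,
$$y_0=(\lambda-1)s,\qquad y_j-\lambda y_{j-1}=(1-\lambda^2)b_j\quad(1\leq j\leq r).$$
Thus $a\mapsto D(a)$ is injective, and by dimension it maps $V$ onto $\Divc\otimes\Q$. This proves the first claim.

Put $\nu=\frac{|\p|-1}{q^2-1}$. The same equations show that $a\in L$ if and only if $\nu s\in\Lambda$ and $M(\p)b_j\in\Lambda$ for $1\leq j\leq r$. Since $M(\p)=(|\p|+1)\nu$, the condition on $b_r$ follows from the others. In our coordinates, therefore,
$$L=(M(\p)^{-1}\Lambda)^{r-1}\times\nu^{-1}\Lambda.$$
The second claim follows, because $N(\p)$ is the numerator of $\nu$ in lowest terms.
\end{proof}

\section{Harmonic cochains and Fourier coefficients}\label{sec cochains}
In this section and the next, $\n$ is any non-zero ideal. Let $\Tree$ be the Bruhat--Tits tree of $\PGL_2(K_\infty)$. A \emph{harmonic cochain} with values in an abelian group $R$ is a function on the oriented edges of $\Tree$ that changes sign when an edge is reversed, and sums to zero over the $q+1$ edges ending at any vertex. These functions form a group $\HH(\Tree,R)$, on which $\GL_2(K_\infty)$ acts by $(f|\gamma)(e)=f(\gamma e)$. Let $\HH(\n,R)$ be the subgroup fixed by $\Gamma_0(\n)$. For $y\in K_\infty$, a monic $d\in A$ and a prime $\q$, put
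$$\tau_y=\mat{1}{y}{0}{1},\qquad B_d=\mat{d}{0}{0}{1},\qquad
f|T_\q=f|B_\q+\sum_{\deg b<\deg\q}f|\mat{1}{b}{0}{\q}.$$

We recall the Fourier theory of \cite{Gek95,Pal} in the language of measures. Up to orientation, the edges of $\Tree$ correspond to the discs $y+\pi^k\OO_\infty$ in $K_\infty$, the edge being represented by the matrix $\mat{\pi^k}{y}{0}{1}$. Harmonicity says that the values of $f$ on these edges define a finitely additive measure $\mu_f$ on the compact open subsets of $K_\infty$. This measure determines $f$, and $\mu_{f|\gamma}(U)=\mu_f(\gamma U)$ for upper triangular $\gamma$.

Let $R$ be $\Q$ or $W$, so that $p$ is invertible on $R$. Fix a primitive $p$-th root of unity $\zeta\in\mathbb{C}$, and put $\eta(\sum x_i\pi^i)=\zeta^{\operatorname{Tr}_{\F_q/\F_p}(x_1)}$. The characters of $K_\infty/A$ are the functions $x\mapsto\eta(mx)$ with $m\in A$. Call $f\in\HH(\Tree,R)$ \emph{periodic} if it is fixed by $\tau_b$ for all $b\in A$. Its Fourier coefficients are then the finite sums
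$$c_f(m)=\int_{K_\infty/A}\eta(mx)\,d\mu_f(x)\in R\otimes\Z[\zeta]\qquad(m\in A).$$
We set $c_f(m)=0$ for $m\in K-A$.

\begin{lem}\label{fourier}
Let $f\in\HH(\Tree,R)$ be periodic.
\begin{enumerate}
\item The coefficients $c_f(m)$ determine $f$.
\item We have $c_{f|\tau_y}(m)=\eta(-my)c_f(m)$. In particular, $f$ is fixed by all $\tau_y$ with $y\in d^{-1}A$ if and only if $c_f(m)=0$ whenever $d\nmid m$.
\item We have $c_{f|B_d}(m)=|d|c_f(m/d)$ and $c_{f|T_\q}(m)=|\q|c_f(m/\q)+c_f(\q m)$.
\item If $f$ is also fixed by the diagonal matrices in $\GL_2(A)$, then $c_f(m)$ lies in $R$ and depends only on the ideal $mA$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Fourier inversion on the finite $p$-groups $K_\infty/(A+\pi^k\OO_\infty)$. The formula in (2) is a change of variable. The rest of (2) follows from (1), since $1-\zeta^i$ divides $p$ when $\zeta^i\neq1$.

For (3), $c_{f|B_d}(m)$ is the integral of $\eta(mx/d)$ against $\mu_f$ over $K_\infty/dA$. Summing over the fibres of $K_\infty/dA\to K_\infty/A$ gives the first formula. The measure of $f|T_\q-f|B_\q$ is the push-forward of $\mu_f$ under multiplication by $\q$ on $K_\infty/A$, which gives the second.

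In (4), $\mu_f$ is invariant under $\F_q^\times$, and hence so is $c_f$. Also, the sets $\{x\mid\eta(mx)=\zeta^i\}$ with $0<i<p$ have equal measure. Since $\sum_{0<i<p}\zeta^i=-1$, we get $c_f(m)\in R$.
\end{proof}

For $0\neq m\in A$, let $\sigma(m)$ be the sum of $|d|$ over the monic divisors $d$ of $m$, and put $\sigma(m)=0$ for $m\in K-A$. Suppose that $f|T_\q=(|\q|+1)f$. Then Lemma \ref{fourier}(3) gives, by induction on $i$, that $c_f(\q^im)=\sigma(\q^i)c_f(m)$ for $\q\nmid m$. So if $f|T_\q=(|\q|+1)f$ for all primes $\q\nmid\n$, then
\begin{equation}\label{eis}
c_f(mm')=\sigma(m')\,c_f(m)\quad\text{for all monic $m,m'$ with }\gcd(m',m\n)=1.
\end{equation}

\begin{thm}[van der Put {\cite[Proposition 1.1]{vdP}}]\label{vdp}
Let $\OO(\Omega)^\times$ be the group of invertible holomorphic functions on $\Omega$. There is an exact sequence
$$0\to\Ci^\times\to\OO(\Omega)^\times\xrightarrow{\ \widetilde r\ }\HH(\Tree,\Z)\to0,$$
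and $\widetilde r(u\circ\gamma)=\widetilde r(u)|\gamma$ for all $\gamma\in\GL_2(K_\infty)$.
\end{thm}

For monic $d$, put
$$E_d=\frac{\widetilde r(\Delta_d)}{(q-1)(q^2-1)}=E_1|B_d\in\HH(\Tree,\Q).$$
These cochains are fixed by the upper triangular matrices in $\GL_2(A)$.

\begin{thm}[Gekeler {\cite[(2.5), Corollaries 2.8 and 2.11]{Gek97}}]
We have $c_{E_1}(0)=1/(1-q^2)$ and $c_{E_1}(1)=1$, and $E_1|T_\q=(|\q|+1)E_1$ for every prime $\q$.
\end{thm}

(In the usual notation, $c_f(0)=f^0(\pi)$ and $c_f(1)=qf^\ast(1)$.) By \eqref{eis} at level $1$ and Lemma \ref{fourier}(3),
\begin{equation}\label{coeff}
c_{E_d}(0)=\frac{|d|}{1-q^2},\qquad c_{E_d}(m)=|d|\,\sigma(m/d)\quad(m\neq0).
\end{equation}
In particular, $E_d$ satisfies \eqref{eis} when $d\mid\n$.

\begin{lem}\label{level one}
Let $f\in\HH(\n,R)$, and suppose that $c_f(m)=0$ whenever $\n\nmid m$. Then $(q+1)f=0$, the cochain $f$ is fixed by $\GL_2(A)$, and $c_f(m)=0$ for all $m\neq0$.
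\end{lem}

\begin{proof}
By Lemma \ref{fourier}(2), $f$ is fixed by $\tau_{b/\n}$ for $b\in A$. It is also fixed by $\mat{1}{0}{b\n}{1}$ and by the diagonal matrices in $\GL_2(A)$. Hence $h=f|B_\n^{-1}$ is fixed by the elementary and the diagonal matrices in $\GL_2(A)$, and these generate $\GL_2(A)$.

By \cite[II.1.6]{Serre}, a half-line $v_0,v_1,\dots$ is a fundamental domain for $\GL_2(A)$ on $\Tree$. The stabilizer of $v_0$ is transitive on its $q+1$ neighbours. For $i\geq1$, the stabilizer of $v_i$ is transitive on its $q$ neighbours other than $v_{i+1}$. So $h$ takes a single value $w$ on the edges ending at $v_0$, and $(q+1)w=0$. Inductively, $h$ equals $(-1)^iw$ on all edges ending at $v_i$: this holds for the $q$ edges in the orbit of the edge from $v_{i-1}$, and the last one has value $-q(-1)^iw=(-1)^iw$.

Thus $h=\varepsilon w$, where $\varepsilon(e)=\pm1$ according to the parity of the distance from $v_0$ to the end of $e$. For $\gamma\in\GL_2(K_\infty)$ we have $\varepsilon|\gamma=(-1)^{\operatorname{ord}_\infty(\det\gamma)}\varepsilon$. Hence $f=\pm\varepsilon w$, and this cochain is fixed by $\GL_2(A)$ and by every $\tau_y$. The last assertion now follows from Lemma \ref{fourier}(2).
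\end{proof}

\section{Torsion divisors and Hecke operators}\label{sec rho}
Every divisor on $\Omega$, meaning one whose support meets each affinoid in a finite set, is the divisor of a meromorphic function \cite[Section 2.7]{FvdP}. Indeed, given $\sum m_x[x]$, fix a point $z_0\in\Omega$ outside its support. Let $h_x$ be the rational function with $h_x(z_0)=1$ and divisor $[x]-[s_x]$, where $s_x\in\mathbb{P}^1(K_\infty)$ is nearest to $x$ in the spherical metric. Then $h_x\to1$ uniformly on affinoids, so $\prod h_x^{m_x}$ converges and has the given divisor.

Let $F\neq0$ be a meromorphic function on $\Omega$ whose divisor is divisible by an integer $n\geq1$. By the above, $F=uh^n$ with $u\in\OO(\Omega)^\times$ and $h$ meromorphic. Put
$$\rho_n(F)=\tfrac1n\,\widetilde r(u)\bmod\Lambda\ \in\HH(\Tree,W).$$
This is well defined, since $u$ is unique up to the $n$-th power of a unit. The map $\rho_n$ takes products to sums, and it kills constants and $n$-th powers. It satisfies $\rho_n(F\circ\gamma)=\rho_n(F)|\gamma$ and $\rho_{nk}(F^k)=\rho_n(F)$.

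\begin{defn}
A divisor $D$ on $X_0(\n)$ with coefficients in $\Q$ is \emph{admissible} if its coefficients outside the cusps are integers, and $nD=\divisor(F)$ for some $n\geq1$ and $F\in K(X_0(\n))^\times$. In this case we view $F$ as a function on $\Omega$ and put
$$\rho(D)=\rho_n(F)\in\HH(\n,W).$$
\end{defn}

By the properties of $\rho_n$, this is independent of $(n,F)$ and additive in $D$. Since $X_0(\n)$ has a $K$-rational point, every element of $\TT(\n)$ is the class of an admissible divisor with integer coefficients.

\begin{prop}\label{kernel}
Let $D$ be admissible. Then $\rho(D)=0$ if and only if $kD$ is a principal divisor for some integer $k\geq1$ prime to $\ell$.
\end{prop}

\begin{proof}
If $kD$ is principal, we may take $n=k$, and $\rho(D)=0$ because $1/k\in\Lambda$.

Conversely, suppose that $\rho(D)=0$. Write $nD=\divisor(F)$ and $F=uh^n$, with $n=\ell^ek$ and $\ell\nmid k$. All values of $\widetilde r(u)$ are divisible by $\ell^e$, so $u$ is an $\ell^e$-th power by Theorem \ref{vdp}. Hence $F=H^{\ell^e}$ for a meromorphic function $H$ on $\Omega$. Let $\gamma\in\Gamma_0(\n)$. As $\Omega$ is connected,
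$$H\circ\gamma=\chi H$$
for some $\ell^e$-th root of unity $\chi$. We claim that $\chi=1$.

A continuous automorphism $\theta$ of $\Ci$ over $K_\infty$ acts on meromorphic functions by $H^\theta=\theta\circ H\circ\theta^{-1}$, and this action commutes with that of $\gamma$. It fixes $F$, which is defined over $K$, so $H^\theta/H$ is constant. Applying $\theta$ to the displayed equation gives $\theta(\chi)=\chi$. As $\theta$ is arbitrary, $\chi\in\F_q^\times$. Since $\ell\nmid q-1$, the claim follows.

So $H$ is a meromorphic function on $\Gamma_0(\n)\backslash\Omega$. It is meromorphic at the cusps because $H^{\ell^e}$ is. Hence $H$ is a rational function on $X_0(\n)_{\Ci}$, and $kD=\divisor(H)$.
\end{proof}

For a prime $\q\nmid\n$, the $|\q|+1$ matrices $\delta$ in the definition of $f|T_\q$ also define the Hecke correspondence $T_\q$ on $X_0(\n)$. It is defined over $K$, and $T_\q\divisor(F)=\divisor\bigl(\prod_\delta F\circ\delta\bigr)$.

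\begin{thm}[Eichler--Shimura relation; Drinfeld \cite{Drinfeld}, cf. {\cite[Section 7]{PW15}}]\label{ES}
For a prime $\q\nmid\n$, the Jacobian $J_0(\n)$ has good reduction at $\q$, and the Frobenius endomorphism $\varphi$ of the reduction satisfies $\varphi^2-T_\q\varphi+|\q|=0$.
\end{thm}

\begin{lem}\label{hecke}
Let $D$ be admissible.
\begin{enumerate}
\item If $D$ has integer coefficients and its class lies in $\TT(\n)_\ell$, then $\rho(D)$ satisfies \eqref{eis}.
\item We have $\sum_{\gamma\in\Gamma_0(\n)\backslash\GL_2(A)}\rho(D)|\gamma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $nD=\divisor(F)$.

(1) Let $\q\nmid\n$. Reduction at $\q$ is injective on $\TT(\n)_\ell$, as $\ell\neq p$, and its image is fixed by $\varphi$. By Theorem \ref{ES}, the divisor $T_\q D-(|\q|+1)D$ is principal. Hence
$$\rho(D)|T_\q=\rho_n\Bigl(\prod_\delta F\circ\delta\Bigr)=\rho(T_\q D)=(|\q|+1)\rho(D).$$

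(2) The sum equals $\rho_n(F')$, where $F'=\prod_\gamma F\circ\gamma$ is the norm of $F$ from $Y_0(\n)$ to $Y_0(1)=\mathbb{A}^1$. The divisor of $F'$ on $\mathbb{A}^1$ is the push-forward of that of $F$ on $Y_0(\n)$, so it is divisible by $n$. Hence $F'$ is a constant times an $n$-th power.
\end{proof}

\section{Proof of the Main Theorem}\label{sec proof}
Let $\n=\p^r$. For $a\in V$, put $E(a)=\sum_i a_iE_{\p^i}$. The divisor $D(a)$ is admissible, and by construction
$$\rho(D(a))=E(a)\bmod\Lambda.$$
By \eqref{coeff},
\begin{equation}\label{triangular}
c_{E(a)}(\p^j)=\sum_{i\leq j}|\p|^i\sigma(\p^{j-i})\,a_i\qquad(0\leq j\leq r).
\end{equation}
This system is triangular, with integer entries and with diagonal entries $|\p|^j\in\Lambda^\times$.

\begin{prop}\label{equality}
$\CC(\p^r)_\ell=\TT(\p^r)_\ell$.
\end{prop}

\begin{proof}
Let $x\in\TT(\n)_\ell$ be the class of an admissible divisor $D$ with integer coefficients. It suffices to find $a\in V$ such that
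$$g:=\rho(D-D(a))=0.$$
Indeed, Proposition \ref{kernel} then shows that $kD-kD(a)$ is principal for some $k$ prime to $\ell$. So $kD(a)$ has integer coefficients, and $kx\in\CC(\n)$. As $x$ has $\ell$-power order, $x\in\CC(\n)$.

By \eqref{triangular}, we can choose $a_0,\dots,a_{r-1}\in\Q$ successively so that
$$c_g(1)=c_g(\p)=\dots=c_g(\p^{r-1})=0,$$
and $a_r$ is then fixed by $\sum a_i=0$. Both $\rho(D)$ and $E(a)$ satisfy \eqref{eis}, by Lemma \ref{hecke}(1) and \eqref{coeff}. Hence so does $g$, and therefore $c_g(m)=0$ whenever $\p^r\nmid m$. By Lemma \ref{level one}, $g$ is killed by $q+1$ and fixed by $\GL_2(A)$, and $c_g(m)=0$ for $m\neq0$.

Suppose that $\deg\p$ is even. By Lemma \ref{hecke}(2), $g$ is killed by
$$[\GL_2(A):\Gamma_0(\n)]=|\p|^{r-1}(|\p|+1)\equiv2\pmod{q+1}.$$
So $2g=0$, and $g=0$ because $\ell$ is odd.

Suppose that $\deg\p$ is odd, and let $a'=(1,-1,0,\dots,0)$. By \eqref{coeff}, the Fourier coefficients of $E(a')=E_1-E_\p$ at $m\neq0$ are integers, while
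$$c_{E(a')}(0)=\frac{1+q+\dots+q^{\deg\p-1}}{q+1}\equiv\frac1{q+1}\pmod{\Z}.$$
This element generates the $(q+1)$-torsion of $W$, which contains $c_g(0)$. By Lemma \ref{fourier}(1), $g=t\rho(D(a'))$ for some $t\in\Z$. Replacing $a$ by $a+ta'$ makes $g=0$.
\end{proof}

\begin{prop}\label{structure}
$\CC(\p^r)_\ell\cong L/(L\cap\Lambda^{r+1})$.
\end{prop}

\begin{proof}
By Lemma \ref{lattice}, the map $a\mapsto D(a)$ induces a surjection $L\to\CC(\n)\otimes\Lambda=\CC(\n)_\ell$. An element $a\in L$ lies in the kernel if and only if a prime-to-$\ell$ multiple of $D(a)$ is principal. By Proposition \ref{kernel} and Lemma \ref{fourier}(1), this means that all Fourier coefficients of $E(a)$ lie in $\Lambda$.

The constant coefficient is $\sum_i a_i|\p|^i/(1-q^2)$. By Theorem \ref{orders} it is $1-q$ times the coefficient of $[\infty]$ in $D(a)$, so it lies in $\Lambda$ for every $a\in L$. By \eqref{coeff} and \eqref{triangular}, the other coefficients all lie in $\Lambda$ if and only if $a\in\Lambda^{r+1}$.
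\end{proof}

Propositions \ref{equality} and \ref{structure}, together with Lemma \ref{lattice}, prove Theorem \ref{main}.

\section{Arbitrary levels}\label{sec general}
Now let $\n$ be any non-zero ideal. Only one step in the proof of Proposition \ref{equality} needs a further argument.

\begin{lem}\label{general lemma}
Let $g\in\HH(\n,W)$ satisfy \eqref{eis}, and suppose that $c_g(d)=0$ for all monic divisors $d\neq\n$ of $\n$. Then $c_g(m)=0$ whenever $\n\nmid m$.
\end{lem}

\begin{proof}
Suppose not, and take a monic $m_0$ of least degree with $\n\nmid m_0$ and $c_g(m_0)\neq0$. Then $m_0\nmid\n$, so there is a prime $\p$ with $v_\p(m_0)>r:=v_\p(\n)$. Let $Q$ be the set of primes $\q\neq\p$ dividing $\n$, and put
$$S=\{m\in A\mid v_\q(m)\leq v_\q(m_0)\text{ for all }\q\in Q\}.$$
Since $\n\nmid m_0$, the set $Q$ is non-empty, so $0\notin S$. If $m\in S$ and $v_\p(m)\leq r$, then the part of $m$ supported on the primes of $\n$ divides $m_0/\p$. In that case $c_g(m)=0$, by \eqref{eis} and the minimality of $m_0$.

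Let $\Pi_d$ be the average of the operators $\tau_y$ over $y\in d^{-1}A/A$. By Lemma \ref{fourier}(2), it keeps the Fourier coefficients at multiples of $d$ and kills the others. Put $d_\q=\q^{v_\q(m_0)+1}$ and
$$g'=g\Big|\prod_{\q\in Q}(1-\Pi_{d_\q}).$$
Then $c_{g'}$ agrees with $c_g$ on $S$ and vanishes elsewhere. So it is supported on the multiples of $\p^{r+1}$, and the stabilizer $\Sigma$ of $g'$ in $\SL_2(K)$ contains $\tau_y$ for all $y\in\p^{-r-1}A$. On the other hand, $g'$ is a linear combination of the $g|\tau_y$ with $y\in d^{-1}A$, where $d=\prod_{\q\in Q}d_\q$. Hence $\Sigma$ contains the principal congruence subgroup of level $\n d^2$. Note that $v_\p(\n d^2)=r$.

Let $\overline\Sigma$ be the closure of $\Sigma$ in $\SL_2$ of the finite adeles $\widehat A\otimes_AK$. The subgroup $\Sigma$ is open, hence closed, in the induced topology on $\SL_2(K)$, so $\Sigma=\overline\Sigma\cap\SL_2(K)$. The group $\overline\Sigma$ contains the upper unipotent matrices with entry in $\p^{-r-1}\widehat A$ and the lower ones with entry in $\n d^2\widehat A$. In the factor $\SL_2(K_\p)$, it therefore contains
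$$\tau_x\mat{1}{0}{-1/x}{1}\tau_x=\mat{0}{x}{-1/x}{0}\qquad\text{for }x=\p^{-r}\text{ and }x=\p^{-r-1}.$$
So it contains $\mat{\p}{0}{0}{1/\p}\in\SL_2(K_\p)$ and, by conjugation, every $\tau_y$ with $y\in K_\p$. Since $A[1/\p]\subset K_\p+\widehat A$, the cochain $g'$ is fixed by every $\tau_y$ with $y\in A[1/\p]$. By Lemma \ref{fourier}(2), $c_{g'}(m)=0$ for all $m\neq0$. This contradicts $c_{g'}(m_0)=c_g(m_0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all levels}]
For rational numbers $a=(a_d)_{d\mid\n}$ with sum zero, put
$$D(a)=\frac{1}{(q-1)(q^2-1)}\sum_{d\mid\n}a_d\divisor(\Delta_d/\Delta).$$
By Theorem \ref{orders}, this cuspidal divisor is admissible, and $\rho(D(a))=\sum a_dE_d\bmod\Lambda$. Let $D$ be an admissible divisor with integer coefficients and class in $\TT(\n)_\ell$. As in Proposition \ref{equality}, it suffices to make $g=\rho(D-D(a))$ vanish.

The system \eqref{coeff} is triangular with respect to divisibility. So we can choose $a$ with $c_g(d)=0$ for all monic divisors $d\neq\n$ of $\n$. Since $g$ satisfies \eqref{eis}, Lemma \ref{general lemma} shows that Lemma \ref{level one} applies to $g$. If $\n$ has a prime factor $\p$ of odd degree, then as before $g$ is an integer multiple of $E_1-E_\p$ modulo $\Lambda$, and we adjust $a$ to get $g=0$. Otherwise the index $[\GL_2(A):\Gamma_0(\n)]=\prod_{\p^r\parallel\n}|\p|^{r-1}(|\p|+1)$ is congruent to a power of $2$ modulo $q+1$, and Lemma \ref{hecke}(2) gives $g=0$.
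\end{proof}

\end{document}
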